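\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Conformal Instability of the Nikodym Bounds]{On Instability of the Nikodym Maximal Function Bounds under Conformal Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sogge, Xi and Xu \cite{SXX} proved that if a Riemannian manifold of dimension $d\ge3$ contains a local totally geodesic submanifold of dimension $\ceil{\frac{d+1}2}$, then an arbitrarily small change of the metric makes the Nikodym maximal estimate fail for all $p>\ceil{\frac{d+1}2}$. We give a short proof, the same in every dimension, in which the first variation of arc length and Brouwer's fixed point theorem replace the analysis of the geodesic equations. The perturbation is explicit, conformal, and small in $C^\infty$.
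\end{abstract}
\maketitle

\section{Introduction}

A Nikodym set is a set of full measure in the unit cube of $\mathbb R^d$, each point of which lies on a line that meets the set nowhere else. The Nikodym problem asks how small the dimension of its complement can be. The quantitative form of the problem concerns $f^{**}_\delta(x)$, the largest average of $|f|$ over a tube of length $1$ and radius $\delta$ whose axis contains $x$. C\'ordoba \cite{cordoba} conjectured that
\begin{equation}\label{bound}
\|f_\delta^{**}\|_{L^q}\le C_\eta\,\delta^{1-\frac dp-\eta}\|f\|_{L^p}\qquad\text{for all }\eta>0\text{ and }0<\delta<1,
\end{equation}
when $1\le p\le d$ and $q=(d-1)p'$, and he proved this for $d=2$. In higher dimensions, the range $p\le\frac{d+1}2$ goes back to Drury \cite{drury} and to Christ, Duoandikoetxea and Rubio de Francia \cite{CDR}. Bourgain \cite{bourgain} went beyond this exponent, and Wolff \cite{wolff} reached $p=\frac{d+2}2$.

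Both the sets and the maximal function make sense with geodesics in place of lines. Our manifolds are smooth and complete, as is automatic when the injectivity radius is positive.

\begin{definition}
A subset $\mathcal N$ of $(M,g)$ is a Nikodym-type set if every point of some set $\mathcal N^*$ of positive measure lies on a geodesic that meets $\mathcal N$ in a set of positive length.
\end{definition}

\begin{definition}
Fix a length $\beta>0$. The Nikodym maximal function on $(M,g)$ is
\[
f^{**}_\delta(x)=\sup_{\gamma\ni x}\frac1{|T^\delta_\gamma|}\int_{T^\delta_\gamma}|f|,
\]
where $\gamma$ runs over geodesic segments of length $\beta$ and $T^\delta_\gamma$ is the $\delta$-neighborhood of $\gamma$.
\end{definition}

On a manifold, \eqref{bound} is understood for $f$ supported in a fixed compact subset of a coordinate patch. The positive results below take $\beta$ less than half the injectivity radius; our counterexample works for any $\beta$. In 1997, Minicozzi and Sogge showed that curvature changes the picture.

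\begin{theorem}[Minicozzi and Sogge \cite{MS}]\label{thmMS}
On every $(M^d,g)$, the bound \eqref{bound} holds for $p=\frac{d+1}2$ and $q=(d-1)p'$. There are metrics on $\mathbb R^d$, arbitrarily close to the Euclidean one, for which it fails whenever $p>\ceil{\frac{d+1}2}$.
\end{theorem}

Wolff's exponent does survive in constant curvature, as Sogge proved for $d=3$ and Xi for $d>3$.

\begin{theorem}[Sogge \cite{sogge}, Xi \cite{xi}]\label{thmSX}
If $(M^d,g)$ has constant sectional curvature and $d\ge3$, then \eqref{bound} holds for $p=\frac{d+2}2$ and $q=(d-1)p'$.
\end{theorem}

Gao, Liu and Xi \cite{GLX} have since reduced the constant curvature problem to the Euclidean one, so that later advances such as that of Wang and Zahl \cite{WZ} carry over. Sogge remarked in \cite{sogge} that three-dimensional spaces of constant curvature can be perturbed so as to contain two-dimensional Nikodym-type sets. The general instability theorem is the following.

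\begin{theorem}[Sogge, Xi and Xu \cite{SXX}]\label{thmSXX}
Let $d\ge3$ and $n=\ceil{\frac{d+1}2}$, and suppose that $(M^d,g)$ contains a local totally geodesic submanifold of dimension $n$. For each $\varepsilon>0$ there is a metric $g_\varepsilon$ with $\|g^{ij}-g^{ij}_\varepsilon\|_\infty\le\varepsilon$ which admits a Nikodym-type set of dimension $n$, and for which \eqref{bound} fails whenever $p>n$.
\end{theorem}

The proofs in \cite{MS} and \cite{SXX} add off-diagonal terms to the cometric, send a family of geodesics out of the submanifold, and compute a Jacobian to see that the family fills an open set. In \cite{MS} the background is flat and the geodesics are explicit. For a general background, \cite{SXX} puts the metric in a normal form, linearizes Hamilton's equations, and estimates the determinant of a solution of a matrix ODE, treating odd and even dimensions separately.

In this paper, we prove the following more precise statement without any of these steps.

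\begin{theorem}\label{main}
Let $d\ge3$ and $n=\ceil{\frac{d+1}2}$, and let $N^n$ be a local totally geodesic submanifold of $(M^d,g)$. There is a function $\phi\in C_0^\infty(M)$ such that, for all sufficiently small $\varepsilon>0$, the metric
\[
g_\varepsilon=e^{2\varepsilon\phi}g
\]
has the following properties.
\begin{enumerate}
\item[(i)] A closed $n$-dimensional disc in $N$ is a Nikodym-type set in $(M,g_\varepsilon)$.
\item[(ii)] On $(M,g_\varepsilon)$, the bound \eqref{bound} fails for every $p>n$ and every $q\ge1$.
\end{enumerate}
\end{theorem}

Since $g^{ij}_\varepsilon-g^{ij}=(e^{-2\varepsilon\phi}-1)g^{ij}$ is $O(\varepsilon)$ in every $C^m$ norm, Theorem \ref{main} contains Theorem \ref{thmSXX}. It applies to all spaces of constant curvature, which have local totally geodesic submanifolds of every dimension. In particular, Theorem \ref{thmSX} is unstable for odd $d$, even within a conformal class.

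The idea is to start at the point $x$ to be covered and to look, among the geodesics from $x$ to $N$, for one that arrives tangentially. Suppose that $d=3$. The geodesics from a point $o\in N$ to nearby points of $N$ all lie in the surface $N$. A weak lens placed around $o$ makes those aimed to the left arrive from one side of $N$, and those aimed to the right arrive from the other. These strict conditions persist when $o$ is replaced by any nearby point $x$, so some geodesic in between arrives tangentially. Being past the lens, it then stays in $N$. In general, tangency amounts to $d-n$ equations, and there are $n-1$ parameters with which to aim. This explains the condition $d-n\le n-1$, whose least solution is $n=\ceil{\frac{d+1}2}$.

Two ingredients come from \cite{MS} and \cite{SXX}: the pairing of each normal coordinate with a tangential one, and the test function in the last step. Formula \eqref{xray} below is the standard linearization of distance by the geodesic X-ray transform, familiar from boundary rigidity \cite{PSU}. The way we use Brouwer's theorem is also standard; see \cite[\S9.1]{evans}.

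The paper is arranged as follows. Section 2 contains the whole proof of Theorem \ref{main}. In Section 3 we add two consequences: one metric can serve for all lengths $\beta$, and no hypothesis on $(M,g)$ is needed if the perturbation only has to be small in $C^1$.

\section{Instability of Nikodym Bounds in Dimension $d$}

Put $k=d-n$, so that $1\le k<n$. Fix $o\in N$, and take geodesic normal coordinates at $o$ whose first $n$ axes are tangent to $N$. Choose $0<r<\beta/4$ so small that $5r$ is less than the injectivity radius at $o$ and that, in the ball $B=\{|x|<5r\}$, the plane
\[
\Pi=\{x\in B:\ x_{n+1}=\dots=x_d=0\}
\]
is an open piece of $N$. This is possible because $N$ is totally geodesic. Our Nikodym-type set will be the disc $\mathcal N=\{x\in\Pi:|x|\le4r\}$.

Take $\psi\in C_0^\infty((0,r))$ with $\int\psi(s)s^2\,ds=1$, and define
\begin{equation}\label{metric}
Q(x)=\sum_{j=1}^k x_jx_{n+j},\qquad \phi(x)=\psi(|x|)\,Q(x),\qquad g_\varepsilon=e^{2\varepsilon\phi}g.
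\end{equation}
Thus $g_\varepsilon=g$ outside a compact subset of $\{|x|<r\}$.

We shall use the first variation formula \cite[Chapter 1]{CE}: if a geodesic with unit tangent $\tau$ is varied smoothly, with variation field $V$, then the derivative of its length is the value of $\langle\tau,V\rangle$ at the final point minus its value at the initial point.

\begin{lemma}\label{lens}
For each sufficiently small $\varepsilon>0$ there is a neighborhood $\mathcal N^*$ of $o$ with the following property. Every $x\in\mathcal N^*$ lies on a $g_\varepsilon$-geodesic segment in $B$, of length less than $4r$, which has a subsegment of length $r$ in $\mathcal N$.
\end{lemma}

\begin{proof}
Let $y_0=2re_n$. The exponential map of $g$ at the origin is the identity in our coordinates. By the implicit function theorem, for $(\varepsilon,x,y)$ near $(0,0,y_0)$ there is therefore a $g_\varepsilon$-geodesic $\gamma_{\varepsilon,x,y}$ from $x$ to $y$, depending smoothly on $(\varepsilon,x,y)$, with $\gamma_{0,0,y}$ the straight segment from $0$ to $y$. Let $L(\varepsilon,x,y)$ be its $g_\varepsilon$-length. We stay close enough to $(0,0,y_0)$ that $|y|>r$, $L<3r$ and $\gamma_{\varepsilon,x,y}\subset B$.

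Differentiate $L(\varepsilon,0,y)=\int_{\gamma_{\varepsilon,0,y}}e^{\varepsilon\phi}\,ds_g$ at $\varepsilon=0$. The motion of the curve contributes nothing, since $\gamma_{0,0,y}$ is a $g$-geodesic and the endpoints are fixed. Hence
\begin{equation}\label{xray}
\partial_\varepsilon L(0,0,y)=\int_0^{|y|}\phi\Big(\frac{sy}{|y|}\Big)\,ds=\frac{Q(y)}{|y|^2}.
\end{equation}

Along $\Pi$, let $\nu_j$ be the component of $\partial/\partial x_{n+j}$ that is $g$-normal to $\Pi$, for $1\le j\le k$. These vectors span the normal space, and $\nu_j$ acts as $\partial/\partial x_{n+j}$ on functions that vanish on $\Pi$. We aim at the points
\[
y(u)=y_0+(u_1,\dots,u_k,0,\dots,0)\in\Pi,\qquad u\in\mathbb R^k,\quad |u|\le a,
\]
where $0<a<r$ is small and fixed. Since $k<n$, we have $|y(u)|^2=4r^2+|u|^2$. Let $\tau$ be the unit tangent of $\gamma_{\varepsilon,x,y(u)}$ at $y(u)$, and define $F=(F_1,\dots,F_k)$ by
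\[
F_j(\varepsilon,x,u)=g(\tau,\nu_j)=(\nu_jL)(\varepsilon,x,y(u)).
\]
Here $\nu_j$ acts in $y$, and the second equality is the first variation formula, as $g_\varepsilon=g$ at $y(u)$. The geodesic arrives tangent to $\Pi$ exactly when $F=0$.

The segment $\gamma_{0,0,y(u)}$ lies in $\Pi$, so $F(0,0,u)=0$. The function \eqref{xray} vanishes on $\Pi$, and applying $\nu_j$ to it gives $\partial_\varepsilon F_j(0,0,u)=u_j/|y(u)|^2$. Therefore
\begin{equation}\label{key}
F(\varepsilon,0,u)=\frac{\varepsilon u}{4r^2+|u|^2}+O(\varepsilon^2),\qquad\text{uniformly for }|u|\le a.
\end{equation}
Fix a small $\varepsilon>0$. By \eqref{key}, the inequality
\begin{equation}\label{outward}
F(\varepsilon,x,u)\cdot u>0\qquad\text{for all }|u|=a
\end{equation}
holds for $x=0$. By compactness of the sphere, it holds for all $x$ in a neighborhood $\mathcal N^*$ of $0$. For each such $x$, the map $F(\varepsilon,x,\cdot)$ has a zero in the ball $|u|\le a$. Otherwise $u\mapsto-aF/|F|$ would have a fixed point by Brouwer's theorem, and at that point $|u|=a$ and $F\cdot u<0$, contrary to \eqref{outward}.

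At such a zero, $\tau$ is tangent to $\Pi$. Let $\sigma$ be the $g$-geodesic of length $r$ that leaves $y(u)$ with velocity $\tau$. Since $2r\le|y(u)|<3r$, it stays at distance between $r$ and $4r$ from $o$. It lies in $\mathcal N$ because $\Pi$ is totally geodesic, and it is a $g_\varepsilon$-geodesic because it avoids the support of $\phi$. So $\gamma_{\varepsilon,x,y(u)}$ followed by $\sigma$ is the required segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is immediate from Lemma \ref{lens}. For (ii), work in the metric $g_\varepsilon$, with constants allowed to depend on $\varepsilon$. For small $\delta$, let $f$ be the indicator function of the $\delta$-neighborhood of $\mathcal N$. As $\mathcal N$ has codimension $k$, we have $\|f\|_{L^p}\le C\delta^{k/p}$.

Given $x\in\mathcal N^*$, prolong the segment from Lemma \ref{lens} to length $\beta$. The $\delta$-tube around it has volume at most $C\delta^{d-1}$. This tube contains the $\delta$-neighborhood of the subsegment in $\mathcal N$, which has volume at least $c\delta^{d-1}$ and on which $f=1$. Thus $f^{**}_\delta\ge c/C$ on $\mathcal N^*$, and \eqref{bound} would give
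\[
1\le C'_\eta\,\delta^{1-\frac dp-\eta+\frac kp}=C'_\eta\,\delta^{1-\frac np-\eta}.
\]
If $p>n$ and $0<\eta<1-\frac np$, this is false as $\delta\to0$.
\end{proof}

\section{Instability for All Lengths and for All Metrics}

The length $\beta$ entered the construction only through the condition $4r<\beta$. This dependence is easily removed.

\begin{corollary}\label{alllengths}
Let $(M^d,g)$ and $N$ be as in Theorem \ref{main}, and let $m\ge0$ and $\varepsilon>0$. There is $\Phi\in C_0^\infty(M)$ with $\|\Phi\|_{C^m}\le\varepsilon$ such that $e^{2\Phi}g$ satisfies {\rm(i)}, and satisfies {\rm(ii)} for every $\beta>0$.
\end{corollary}

\begin{proof}
In a fixed compact subset of a coordinate patch, choose disjoint balls $B_l$, $l\ge1$, as in Section 2, with centers on $N$ and radii $5r_l\to0$. Let $\phi_l$ be the function \eqref{metric} for $B_l$. Take $\varepsilon_l>0$ so small that Lemma \ref{lens} applies and $\|\varepsilon_l\phi_l\|_{C^{m+l}}\le2^{-l}\varepsilon$. Then $\Phi=\sum_l\varepsilon_l\phi_l$ is smooth, $\|\Phi\|_{C^m}\le\varepsilon$, and $\Phi=\varepsilon_l\phi_l$ on $B_l$. The segments given by the lemma stay in $B_l$, so they are geodesics of $e^{2\Phi}g$. Given $\beta$, run the proof of Theorem \ref{main} with an $l$ for which $4r_l<\beta$.
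\end{proof}

Finally, the totally geodesic submanifold matters only if the perturbation is to be small in $C^2$ or a finer topology.

\begin{corollary}
Every metric $g$ on a manifold of dimension $d\ge3$ has compactly supported perturbations, arbitrarily small in $C^1$, which admit a Nikodym-type set of dimension $\ceil{\frac{d+1}2}$ and for which \eqref{bound} fails whenever $p>\ceil{\frac{d+1}2}$.
\end{corollary}

\begin{proof}
In normal coordinates at any point, $g_{ij}-\delta_{ij}$ vanishes to second order at the origin. Let $\chi\in C_0^\infty(\mathbb R^d)$ satisfy $0\le\chi\le1$ and equal $1$ near $0$. For small $s>0$, the metric
\[
g_{ij}+\chi(x/s)\,(\delta_{ij}-g_{ij})
\]
differs from $g$ by $O(s)$ in $C^1$. It is flat near the origin, so Theorem \ref{main} applies to it.
\end{proof}

Flattening removes the curvature at a point, so in general it is not small in $C^2$. It cannot replace the argument of Section 2, which, like the construction in \cite{SXX}, gives perturbations that are small with all their derivatives.

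\begin{thebibliography}{99}

\bibitem{bourgain} J. Bourgain, \emph{Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. \textbf{1} (1991), 147--187.

\bibitem{CE} J. Cheeger and D. G. Ebin, \emph{Comparison Theorems in Riemannian Geometry}, North-Holland, 1975.

\bibitem{CDR} M. Christ, J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal operators related to the Radon transform and the Calder\'on--Zygmund method of rotations}, Duke Math. J. \textbf{53} (1986), 189--209.

\bibitem{cordoba} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{drury} S. W. Drury, \emph{$L^p$ estimates for the X-ray transform}, Illinois J. Math. \textbf{27} (1983), 125--129.

\bibitem{evans} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2010.

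\bibitem{GLX} C. Gao, D. Liu and Y. Xi, \emph{Curved Kakeya sets and Nikodym problems on manifolds}, arXiv:2503.11574.

\bibitem{MS} W. P. Minicozzi II and C. D. Sogge, \emph{Negative results for Nikodym maximal functions and related oscillatory integrals in curved space}, Math. Res. Lett. \textbf{4} (1997), 221--237.

\bibitem{PSU} G. P. Paternain, M. Salo and G. Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge Univ. Press, 2023.

\bibitem{sogge} C. D. Sogge, \emph{Concerning Nikodym-type sets in $3$-dimensional curved spaces}, J. Amer. Math. Soc. \textbf{12} (1999), 1--31.

\bibitem{SXX} C. D. Sogge, Y. Xi and H. Xu, \emph{On instability of the Nikodym maximal function bounds over Riemannian manifolds}, arXiv:1705.02183.

\bibitem{WZ} H. Wang and J. Zahl, \emph{Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions}, arXiv:2502.17655.

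\bibitem{wolff} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

\bibitem{xi} Y. Xi, \emph{On Kakeya--Nikodym type maximal inequalities}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6351--6372.

\end{thebibliography}
\end{document}
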